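\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red,linktocpage=true]{hyperref}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem{notation}[subsubsection]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_p}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\At}{\widetilde{\mathbf A}}
\newcommand{\Bt}{\widetilde{\mathbf B}}
\newcommand{\Et}{\widetilde{\mathbf E}}
\newcommand{\gs}{\mathfrak S}
\newcommand{\gm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cM}{\mathcal M}
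\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\upi}{\underline{\pi}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A short proof of the overconvergence of $(\varphi,\tau)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a complete discretely valued field of mixed characteristic $(0,p)$ whose residue field is perfect. Gao and Poyeton proved that the $(\varphi,\tau)$-module of every $p$-adic Galois representation of $K$ is overconvergent. We give a short proof of this theorem, for all $K$ and all $p$, in which an overconvergent basis is written down as a series. The argument takes place entirely in the ring of Witt vectors. It starts from the field of norms and Fontaine's theory of \'etale $\varphi$-modules, and it does not use the theorem of Cherbonnier and Colmez, Robba rings, slope filtrations or crystalline lifts.
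\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview and main theorem}

Fix a prime $p$ and a complete discretely valued field $K$ of characteristic $0$, whose residue field $k$ is perfect of characteristic $p$. The $p$-adic representations of $G_K=\Gal(\overline K/K)$ can be described by \'etale $(\varphi,\Gamma)$-modules, using the cyclotomic tower, or by Caruso's \'etale $(\varphi,\tau)$-modules \cite{Car13}, using a Kummer tower. Cherbonnier and Colmez \cite{CC98} showed that the former are overconvergent. This paper concerns the same property for the latter.

\begin{notation}\label{nota fields}
Put $K_0=W(k)[1/p]$ and $e=[K:K_0]$. Choose a uniformizer $\pi$ of $K$, with minimal polynomial $E(u)$ over $K_0$, and a compatible system $\upi=(\pi,\pi^{1/p},\dots)$ of $p$-power roots. Set
\[
K_\infty=\bigcup_n K(\pi^{1/p^n}),\qquad K_{p^\infty}=K(\mu_{p^\infty}),\qquad L=K_\infty K_{p^\infty},
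\]
and write $G_\infty$, $H$, $G_L$ for the absolute Galois groups of these three fields, in this order.
\end{notation}

Let $\A_{K_\infty}$ be the $p$-adic completion of $W(k)[\![u]\!][1/u]$, and $\B_{K_\infty}=\A_{K_\infty}[1/p]$. The $(\varphi,\tau)$-module of a representation $V$ is a $\varphi$-module over $\B_{K_\infty}$, together with an action of $\Gal(L/K)$ on an extension of scalars. Overconvergence (Def.~\ref{def oc}) provides a basis in which the matrix of $\varphi$ has entries in
\[
\B^\dagger_{K_\infty}=\Big\{\sum_{i\in\Z}a_iu^i\in\B_{K_\infty}\ :\ \liminf_{i\to-\infty}v_p(a_i)/|i|>0\Big\},
\]
and in which the Galois action satisfies a similar growth condition. We prove the following.

\begin{thm}\label{thm intro}
The $(\varphi,\tau)$-module of every finite dimensional continuous $\Qp$-representation of $G_K$ is overconvergent.
\end{thm}

\begin{rem}
Thm.~\ref{thm intro} answers a question of Caruso \cite[\S4]{Car13} and is already known; our contribution is the proof.
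\begin{enumerate}
\item Gao and Liu \cite{GL20} proved it for finite $k$, by constructing loose crystalline lifts of torsion representations.
\item Gao and Poyeton \cite{GP21} proved it in general. They compute the locally analytic vectors in period rings attached to closed annuli, for $K_\infty$ and for its finite extensions in $L$. They then take the module supplied by \cite{CC98}, descend it to $K_\infty$, glue over the Robba ring, and apply Kedlaya's slope theory \cite{Ked05}.
\item Du and Liu \cite{DL22} proved a prismatic overconvergence theorem for finite $k$. Their argument builds on the earlier overconvergence results and on computations from \cite{GL20}.
\end{enumerate}
\end{rem}

\begin{rem}
The results that we quote are the four basic facts listed in \S\ref{facts}, and none of them concerns overconvergence. The proof applies directly to lattices, and gives a radius which depends only on the reduction modulo $p$ (Thm.~\ref{thm final} and Rem.~\ref{rem radius}).
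\end{rem}

\subsection{Strategy of proof}

Let $T\subset V$ be a stable lattice, and let $\At$ be the ring of Witt vectors of the tilt of $\widehat{\overline K}$. As in \cite{GP21}, we look for vectors which are fixed by $G_\infty$ and analytic for an element $\tau\in H$. We look for them in $\At\otimes T$, where reduction modulo $p$ is available. A short d\'evissage shows that a basis of such vectors lies in the $(\varphi,\tau)$-module, up to a Frobenius twist.

Vectors fixed by $H$ are trivially analytic for $\tau$, so the problem is to make them invariant under $\Gal(L/K_\infty)$. Up to torsion, this group has one generator $\gamma$. For a suitable $z\in 1+p\Zp$, we construct scalars $b_n$ and $H$-invariant vectors $x_n$ with
\[
b_0=1,\qquad (\gamma^{-1}-z^n)\,b_n=b_{n-1},\qquad (\gamma-z^n)\,x_n=x_{n+1}.
\]
Summation by parts shows that
\begin{equation}\label{eq series}
f=\sum_{n\ge0}b_nx_n
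\end{equation}
is fixed by $\gamma$. The $b_n$ do not depend on $T$; they come from integer-valued polynomials in a period of the cyclotomic character. The $x_n$ are found first modulo $p$, where they decay faster than the $b_n$ grow. They are then lifted, with a fixed loss of valuation for each power of $p$. This linear loss is what makes $f$ overconvergent.

The series \eqref{eq series} is a finite difference version of the Taylor series used for monodromy descent in \cite[\S6]{Ber16} and \cite[\S6.1]{GP21}, and the period is the one used in \cite[\S5]{GP21}. The Taylor series has $p$ in its denominators and is summed on one closed annulus at a time. The series \eqref{eq series} has no such denominators, which is why gluing and slope theory are not needed.

\subsection{Structure of the paper}

In \S\ref{sec an}, we show how analytic vectors detect the $(\varphi,\tau)$-module. We construct the $b_n$ in \S\ref{sec b} and the $x_n$ in \S\ref{sec x}. In \S\ref{sec oc}, we sum the series and prove the theorem.

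\subsection{Notations}

\subsubsection{Period rings}
Let $\Et$ be the tilt of $\widehat{\overline K}$, with ring of integers $\Et^+$ and maximal ideal $\gm$. Put $\At=W(\Et)$, $\At^+=W(\Et^+)$ and $\Bt=\At[1/p]$. A bar denotes reduction modulo $p$. Let $\eps=(1,\zeta_p,\dots)\in\Et^+$ be a compatible system of primitive $p$-power roots of unity, and set
\[
u=[\upi],\qquad \varpi=[\eps^{1/p}]-1,\qquad \xi=\varphi(\varpi)/\varpi\in\At^+.
\]
We normalize the valuation $v$ of $\Et$ by $v(\bar\varpi)=1$. Thus $v(\upi)=(p-1)/e$, and $v(\eps^t-1)=p^{1+v_p(t)}$ for $t\in\Qp^\times$. Note that $g(\varpi)/\varpi$ is a unit of $\At^+$ for $g\in G_K$, that $\At^+[1/p]\cap\At=\At^+$, and that $\At/p^i=(\At^+/p^i)[1/\varpi]$. Unless stated otherwise, $\At$ has the weak topology. The subring $\At^+$ is closed, and its topology is the $(p,\varpi)$-adic one.

We view $\gs=W(k)[\![u]\!]$ and $\A_{K_\infty}$ as subrings of $\At$. Let $\A\subset\At$ be the $p$-adic completion of the maximal unramified extension of $\A_{K_\infty}$, and $\B=\A[1/p]$.

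Throughout, $T$ is a free $\Zp$-module of rank $d$ with a continuous action of $G_K$. For a $\Zp$-module $R$, we write $R(T)=R\otimes_{\Zp}T$. The minimum of the valuations of the coordinates in a basis of $T/pT$ defines a $G_K$-invariant valuation $v$ on $\Et(T)$.

\subsubsection{Standard facts}\label{facts}
Let $\chi$ be the cyclotomic character, and write $g(\upi)=\eps^{c(g)}\upi$ for $g\in G_K$.
\begin{enumerate}
\item[(F1)] The map $(c,\chi)$ identifies $\Gal(L/K)$ with an open subgroup of $\Zp\rtimes\Zp^\times$ (cf.\ \cite[Lem.~5.1.2]{Liu08}, \cite[Prop.~4.1.5]{Liu10}).
\item[(F2)] (\cite{Win83}, \cite{Ax70}.) Let $(F,G)$ be either $(k(\!(\upi)\!),G_\infty)$ or $(k(\!(\eps-1)\!),G_{K_0(\mu_{p^\infty})})$. The separable closure $F^{\sep}$ of $F$ in $\Et$ is dense, and $\Gal(F^{\sep}/F)=G$. If $G'\subset G$ is open, then $\Et^{G'}=\widetilde F\otimes_F(F^{\sep})^{G'}$, where $\widetilde F$ is the completed perfection of $F$. By d\'evissage, $(\A/p^n)^{G_\infty}=\A_{K_\infty}/p^n$.
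\item[(F3)] (\cite[A.1.2]{Fon90}, applied to the two fields of norms.) The $\At$-module $\At(T)$ has an $H$-invariant basis. For $P\in\GL_d(\A_{K_\infty})$, the equation $\varphi(U)=UP$ has a solution in $\GL_d(\A)$. As $\At^{\varphi=1}=\Zp$, all its solutions in $\GL_d(\At)$ then lie in $\GL_d(\A)$.
\item[(F4)] The elements $E(u)$ and $\xi$ generate the same ideal of $\At^+$, namely the kernel of Fontaine's map $\theta$ (cf.\ \cite{Fon94}).
\end{enumerate}

\subsubsection{The elements $\tau$ and $\gamma$}\label{group}
By (F1), we can fix $s\ge1$ and $\tau\in H$ with $c(\tau)=p^{s-1}$. Then $\tau(\varpi)=\varpi$, and $u'=\varphi^{-s}(u)$ satisfies $\tau(u')=(1+\varpi)u'$.

Again by (F1), $\chi$ identifies $\Gamma=\Gal(L/K_\infty)$ with an open subgroup of $\Zp^\times$. Write $\Gamma=\Delta\times\gamma^{\Zp}$ with $\Delta$ finite. There is an integer $m_0\ge1$ such that $v_p(\chi(\gamma)^{p^m}-1)=m_0+m$ for all $m\ge1$. Put
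\[
N=\max(p-1,2),\qquad z=\chi(\gamma)^N,\qquad \rho=p^{m_0}+1.
\]
Then $\chi^N$ is trivial on $\Delta$, $z\in1+2p\Zp$, and $\rho>N$. Since $H$ is normal in $G_K$ and contains $G_L$, the group $\Gamma$ acts on the $H$-invariants of any $G_K$-module.

\section{Overconvergent elements and analytic vectors}\label{sec an}

In this section, we record some elementary properties of overconvergent Witt vectors. We then give a criterion for a basis of $\At(T)$ to come from $\A(T)$.

\subsection{The ring $\At^\dagger$}\label{subsec dagger}

For an integer $h\ge1$, let
\[
R_h=\Big\{\sum_{i\ge0}p^i[x_i]\in\At\ :\ v(x_i)\ge-hi\text{ for all }i\Big\}.
\]
This is the set of power series in $p/[\bar\varpi]^h$ with coefficients in $\At^+$, so it is a subring of $\At$. It is $p$-adically closed. By the geometric series, any $x\in R_h$ with $\bar x=1$ is a unit of $R_h$. This applies to $\varpi/[\bar\varpi]$, and therefore
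\begin{equation}\label{eq Rh}
\sum_{i\ge0}(p/\varpi^h)^ia_i\in R_h\qquad\text{whenever all }a_i\in\At^+.
\end{equation}
Put $\At^\dagger=\bigcup_hR_h[1/\varpi]$. It consists of the $\sum p^i[x_i]$ such that $v(x_i)\ge-C(i+1)$ for some $C$ and all $i$. In particular it is stable under $\varphi$.

\begin{lemma}\label{lem dagger}
\begin{enumerate}
\item If $x\in\At^\dagger$ and $\bar x\ne0$, then $x$ is a unit of $\At^\dagger$.
\item If $x=\sum a_iu^i\in\A_{K_\infty}$ lies in $u^j\At^++p^n\At$, then $p^n\mid a_i$ for all $i<j$. In particular, $\A_{K_\infty}\cap\At^\dagger\subset\B^\dagger_{K_\infty}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Item (1), $[\bar x]$ is a unit of $\At^\dagger$, and $x/[\bar x]$ lies in some $R_h$ and reduces to $1$.

For Item (2), we may assume that $j=0$ and that $a_i=0$ for $i\ge0$. If $x=p^mx'$ with $m<n$ and $\bar x'\ne0$, then $v(\bar x')<0$. So the $m$-th Witt coordinate of $x$ is not in $\Et^+$, a contradiction. The last assertion follows because an element of $\At^\dagger$ lies in $u^{-Cn}\At^++p^n\At$ for some integer $C$ and all $n\ge1$.
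\end{proof}

\subsection{Analytic vectors}

Consider the operator $\nabla=(\tau-1)/\varpi$ on $\At(T)$. Since $\tau$ fixes $\varpi$, we have $\nabla^n=\varpi^{-n}(\tau-1)^n$.

\begin{defn}
Let $S_T$ be the set of $x\in\At(T)$ such that $\nabla^nx\in\At^+(T)$ for all $n\ge0$. Write $S\subset\At^+$ for this set when $T=\Zp$. We call $x\in\At(T)$ \emph{analytic} if for every $i$ there exists $j$ such that
\[
\nabla^nx\in\varpi^{-j}\At^+(T)+p^i\At(T)\qquad\text{for all }n\ge0.
\]
\end{defn}

This is a variant, with a fixed rate of decay, of the super-H\"older vectors of Berger and Rozensztajn \cite{BR22} and of Porat's analytic vectors in mixed characteristic \cite{Por24}.

\begin{lemma}\label{lem S}
\begin{enumerate}
\item $S$ is a ring, and $S_T$ is a closed $\varphi$-stable $S$-module containing $\At^+(T)^H$. If $x\in\At(T)$ and $px\in S_T$, then $x\in S_T$. We have $\gs\subset S$.
\item The analytic vectors form a $\varphi$-stable module over $\varphi^{-s}(\A_{K_\infty})$. If $x\in\At(T)$ and $px$ is analytic, then so is $x$.
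\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\nabla$ is continuous and $W(k)$-linear. For $n\in\Z$, it multiplies $(u')^n$ by $((1+\varpi)^n-1)/\varpi$, which is a $\tau$-invariant element of $\At^+$. Hence $\gs\subset W(k)[\![u']\!]\subset S$, and the elements of $\varphi^{-s}(\A_{K_\infty})$ are analytic. The rest follows from $\At^+\cap p\At=p\At^+$ and the identities
\[
\nabla^n(ax)=\sum_{i=0}^n\binom ni\nabla^i(a)\,\tau^i\nabla^{n-i}(x),\qquad \nabla^n\varphi(x)=\xi^n\varphi(\nabla^nx).\qedhere
\]
\end{proof}

For $p>2$ and finite $k$, the next lemma is contained in the work of Yuan \cite{Yua25}. We prove it by comparing valuations; see \cite{LB10} for related computations in $K_\infty$ itself.

\begin{lemma}\label{lem holder}
Let $x\in\Et^{G_\infty}$. If there is a constant $C$ such that $v((\tau^{p^m}-1)x)\ge p^m-C$ for all $m\ge0$, then $x\in k(\!(\upi^{1/p^s})\!)$.
\end{lemma}

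\begin{proof}
By (F2), $x=\sum_{i\in\Z[1/p]}x_i\upi^i$ with $x_i\in k$, where only finitely many terms of bounded exponent are nonzero. For $i\ne0$, the valuation of $(\tau^{p^m}-1)\upi^i=\upi^i(\eps^{ip^{m+s-1}}-1)$ is
\[
\lambda_m(i)=(p-1)i/e+p^{m+s+v_p(i)}.
\]
The rational number $e\lambda_m(i)$ has $p$-adic valuation $v_p(i)$. Thus $\lambda_m(i)$ determines $v_p(i)$, and then $i$. So the nonzero terms of $(\tau^{p^m}-1)x$ have distinct valuations, and $\lambda_m(i)\ge p^m-C$ whenever $i\ne0$ and $x_i\ne0$. Letting $m\to\infty$ gives $v_p(i)\ge-s$.
\end{proof}

\begin{prop}\label{prop criterion}
Let $f_1,\dots,f_d$ be an $\At$-basis of $\At(T)$ consisting of $G_\infty$-invariant analytic vectors. Then $\varphi^s(f_1),\dots,\varphi^s(f_d)$ is an $\A$-basis of $\A(T)$.
\end{prop}

\begin{proof}
Put $\A'=\varphi^{-s}(\A_{K_\infty})$. Let $x$ be a $G_\infty$-invariant analytic vector, and write $\bar x=\sum a_l\bar f_l$ with $a_l\in\Et^{G_\infty}$. For $g=\tau^{p^m}$, we have
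\[
\sum_l\big((g-1)a_l\big)\bar f_l=(g-1)\bar x-\sum_lg(a_l)\,(g-1)\bar f_l.
\]
Modulo $p$, $g-1=\bar\varpi^{p^m}\nabla^{p^m}$. So the right hand side has valuation at least $p^m-C$, with $C$ independent of $m$. After enlarging $C$, the same holds for its coordinates $(g-1)a_l$. By Lem.~\ref{lem holder}, each $a_l$ has a lift $\tilde a_l\in\A'$. By Lem.~\ref{lem S}(2), $(x-\sum\tilde a_lf_l)/p$ is again $G_\infty$-invariant and analytic. Repeating this, we get $x\in\bigoplus_l\A'f_l$.

Apply this to the basis $\varphi(f_1),\dots,\varphi(f_d)$. We find that the matrix $P$ of $\varphi$ in the basis $(f_l)$ lies in $\GL_d(\A')$. The matrix $U\in\GL_d(\At)$ of $(\varphi^s(f_l))$ in a basis of $T$ satisfies $\varphi(U)=U\varphi^s(P)$, so $U\in\GL_d(\A)$ by (F3).
\end{proof}

\section{Construction of the scalars $b_n$}\label{sec b}

In this section, we construct the coefficients of the series \eqref{eq series}. The representation $T$ plays no role.

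\subsection{The element $\ft$}

Up to normalization, the following period is Liu's element $\ft$ (cf.\ \cite{Liu10}), which is called $b$ in \cite[\S5.1]{GP21}. We construct it in a way that shows its analyticity.

\begin{lemma}\label{lem t}
There is a unit $w$ of $\At^+$, lying in $S$, such that $\ft=\varpi/w$ satisfies
\[
\ft\in\A,\qquad\varphi(\ft)\in\gs\,\ft,\qquad g(\ft)=\chi(g)\ft\quad\text{for }g\in G_\infty.
\]
\end{lemma}

\begin{proof}
Let $\alpha=pE(u)/(E(0)\xi)$, which lies in $\At^+$ by (F4). Modulo $W(\gm)$, we have $u\equiv0$ and $\xi\equiv p$, so $\alpha\equiv1$. The operator $\nabla$ multiplies $u^i$ by $((1+\varphi^s(\varpi))^i-1)/\varpi$, a $\tau$-invariant element of $\xi\At^+$. Hence $\nabla^nE(u)\in\xi\At^+$ for all $n\ge0$, and so $\alpha\in S$. The product $w=\prod_{n\ge0}\varphi^n(\alpha)$ converges in $1+W(\gm)$, and $w\in S$ by Lem.~\ref{lem S}(1).

Since $\varphi(w)=w/\alpha$, we have $\varphi(\ft)=(p/E(0))E(u)\,\ft$. Thus $\ft\in\A$ by (F3), and $g(\ft)/\ft\in\At^{\varphi=1}=\Zp$ for $g\in G_\infty$. Modulo $W(\gm)$, this ratio is congruent to $g(\varpi)/\varpi$, hence to $\chi(g)$. So it equals $\chi(g)$.
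\end{proof}

\subsection{Integer-valued polynomials}

Put $y=\ft^N$. It is a unit of $\At$, it is fixed by $G_L$ and $\Delta$, and $\gamma(y)=zy$. Having infinitely many conjugates under $\Gamma$, it is transcendental over $\gs[1/p]$. Consider the ring and the operators
\[
\cP=\gs[1/p][y]\cap\At,\qquad \partial=y^{-1}(\gamma^{-1}-1),\qquad\delta(x)=\frac{\varphi(x)-x^p}{p}.
\]
Degrees will refer to the variable $y$. The operator $\partial$ is $\gs$-linear, and $\partial(y^n)=(z^{-n}-1)y^{n-1}$. Both $\partial$ and $\delta$ preserve $\gs[1/p][y]$ and $\At^{G_L}$, so they preserve $\cP$. The constants in $\cP$ are the elements of $\gs$, because $\gs/p\to\Et$ is injective.

\begin{lemma}\label{lem integrate}
For $n\ge1$, every element of $\cP$ of degree $<n$ is the image under $\partial$ of an element of $\cP$ of degree $\le n$.
\end{lemma}

\begin{proof}
The class of $y$ in $\A/(z-1)$ is $G_\infty$-invariant, so it comes from $\A_{K_\infty}$ by (F2). As $y\in\At^+$, Lem.~\ref{lem dagger}(2) shows that it comes from some $y_0\in\gs$. Thus $\beta=(y-y_0)/(z-1)$ lies in $\cP$.

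We now imitate a classical basis of the ring of integer-valued polynomials (cf.\ \cite[Ch.~II]{CaCh97}). Write $n=\sum n_ip^i$ in base $p$, and put $\beta_n=\prod_i\delta^i(\beta)^{n_i}\in\cP$. Since $\varphi$ preserves degrees, $\delta(x)$ and $-x^p/p$ have the same leading term when $x$ is not constant. Hence $\delta^i(\beta)$ has degree $p^i$ and leading coefficient $\pm(z-1)^{-p^i}p^{-(p^i-1)/(p-1)}$. It follows that $\beta_n$ has degree $n$ and leading coefficient $\pm(z-1)^{-n}p^{-v_p(n!)}$. As $v_p(z^{-j}-1)=v_p(z-1)+v_p(j)$, we get
\[
\partial^n\beta_n=\pm\,p^{-v_p(n!)}\prod_{j=1}^n\frac{z^{-j}-1}{z-1}\in\Zp^\times.
\]
If $x\in\cP$ has degree $<n$, then $a=\partial^{n-1}x/\partial^n\beta_n$ is a constant in $\cP$, so $a\in\gs$. The element $x-\partial(a\beta_n)$ is killed by $\partial^{n-1}$, so it has degree $<n-1$ (it is zero if $n=1$). We conclude by induction on $n$.
\end{proof}

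\begin{prop}\label{prop b}
There are elements $b_n\in\varpi^{-Nn}S$ for $n\ge0$, fixed by $G_L$ and $\Delta$, such that $b_0=1$ and
\[
\gamma^{-1}(b_n)=z^nb_n+b_{n-1}\qquad\text{for }n\ge1.
\]
\end{prop}

\begin{proof}
Let $c_0=1$. By Lem.~\ref{lem integrate}, we can choose successively $c_n\in\cP$ of degree $\le n$ with $\partial c_n=z^{-n}c_{n-1}$. Put $b_n=y^{-n}c_n$. It is fixed by $G_L$ and $\Delta$, and
\[
(\gamma^{-1}-z^n)b_n=z^ny^{-n}(\gamma^{-1}-1)c_n=z^ny^{1-n}\partial c_n=b_{n-1}.
\]
The element $\varpi^{Nn}b_n\in\At$ is an $\gs[1/p]$-linear combination of the $\varpi^{Nn}y^{i-n}=\varpi^{Ni}w^{N(n-i)}$ for $0\le i\le n$. By Lem.~\ref{lem S}(1), it lies in $S[1/p]\cap\At=S$.
\end{proof}

\section{Construction of the vectors $x_n$}\label{sec x}

In this section, we work over the cyclotomic tower, with the $\Gamma$-modules
\[
X=\Et(T)^H,\qquad M=\At^+(T)^H.
\]
We first study $\gamma-1$ on $X$, and then lift to characteristic $0$.

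\subsection{The action of $\gamma$ modulo $p$}

Let $\eta=\eps-1$, $F=k(\!(\eta)\!)$ and $X'=F^{\sep}(T)^H$. The group $H$ is open in $\Gal(F^{\sep}/F)$. By Hilbert's Theorem 90 and (F2), $X'$ is a finite dimensional $F$-vector space which spans $\Et(T)$ over $\Et$, and $X=\widetilde F\otimes_FX'$. It is stable under $\varphi$ and $\Gamma$.

The following is the characteristic $p$ estimate, going back to Tate's method, which also underlies \cite{CC98} and \cite{Ked15}.

\begin{lemma}\label{lem gap}
There are a closed $\gamma$-stable subspace $X''$ with $X=X'\oplus X''$, and a constant $C\ge0$, such that:
\begin{enumerate}
\item the components $x',x''$ of any $x\in X$ have valuation at least $v(x)-C$;
\item $v((\gamma-1)^nx)\ge v(x)+\rho n-C$ for $x\in X'$ and $n\ge0$;
\item $\gamma-1$ is bijective on $X''$, and $v((\gamma-1)^{-n}x)\ge v(x)-(\rho-1)n-C$ for $x\in X''$ and $n\ge0$.
\end{enumerate}
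\end{lemma}

\begin{proof}
Choose an $F$-basis of $X'$. By continuity, there is $m\ge1$ such that the matrix of $g=\gamma^{p^m}$ is congruent to $1$ modulo $\eta$. Put $l=m_0+m=v_p(\chi(g)-1)\ge2$. As $\varphi$ is bijective on $X$ and on $\widetilde F$, it sends bases of $X'$ to bases of $X'$. After applying $\varphi^l$ to our basis, the matrix of $g$ is congruent to $1$ modulo $\eta^{p^l}$.

For $x\in X$, let $\ord(x)$ be the largest integer $n$ such that the coordinates of $x$ in this basis lie in $\eta^n\mathcal O_{\widetilde F}$. Then $g$ preserves $\ord$. Also $v-p\cdot\ord$ is bounded on $X\smallsetminus\{0\}$, by equivalence of norms over $\widetilde F$. Let $I=\Z[1/p]\cap[0,1)$. The $\eps^{j/p^t}$ with $0\le j<p^t$ form a basis of $k[\![\eta^{1/p^t}]\!]$ over $k[\![\eta]\!]$. So each $x\in X$ is uniquely a sum
\[
x=\sum_{i\in I}\eps^ix_i,\qquad x_i\in X',\quad x_i\to0,\qquad\text{and}\quad\ord(x)=\min_i\ord(x_i).
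\]
For $t\ge1$, let $X_t$ be the sum of the $\eps^iX'$ with $v_p(i)=-t$. It is $\gamma$-stable because $\eps^{\Zp}\subset F$. Let $X''$ be the closure of $\bigoplus_{t\ge1}X_t$. Item (1) is now clear.

We have $g(\eta)\equiv\eta\pmod{\eta^{p^l}}$. Together with the congruence for the matrix of $g$, this gives
\begin{equation}\label{eq contract}
\ord((g-1)x)\ge\ord(x)+p^l-1\qquad\text{for }x\in X'.
\end{equation}
The same bound then holds for every positive power of $g$.

For $t\ge1$, put $g_t=g^{q}$ with $q=p^{\max(0,t-l)}$. If $v_p(i)=-t$, then $\kappa=i(\chi(g_t)-1)$ satisfies $0\le v_p(\kappa)\le l-1$, and for $x\in X'$ we have
\[
(g_t-1)(\eps^ix)=\eps^i\big((\eps^\kappa-1)x+\eps^\kappa(g_t-1)x\big).
\]
Multiplication by $\eps^\kappa-1$ is bijective on $X'$ and raises $\ord$ by exactly $p^{v_p(\kappa)}\le p^{l-1}$. The second term raises $\ord$ by at least $p^l-1>p^{l-1}$. By successive approximation, $g_t-1$ is bijective on $\eps^iX'$, and its inverse lowers $\ord$ by at most $p^{l-1}$. The same is then true of $g-1$ on $X_t$, whose inverse is $(1+g+\dots+g^{q-1})(g_t-1)^{-1}$. As the bound does not depend on $t$, $g-1$ is bijective on $X''$ and
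\begin{equation}\label{eq expand}
\ord((g-1)^{-1}x)\ge\ord(x)-p^{l-1}\qquad\text{for }x\in X''.
\end{equation}

Finally, $(\gamma-1)^{p^m}=g-1$ on $X$, while $p(p^l-1)\ge p^m\rho$ and $p\cdot p^{l-1}=p^m(\rho-1)$. Iterating \eqref{eq contract} and \eqref{eq expand} gives Items (2) and (3) when $p^m\mid n$. Since $\gamma-1$ does not lower $v$, they hold for all $n$ after enlarging $C$.
\end{proof}

\subsection{Lifting to characteristic $0$}

We begin with a standard consequence of Tate's trace argument \cite{Tat67}.

\begin{lemma}\label{lem lift}
If $j\in\Z$ and $\bar x\in X$ satisfies $v(\bar x)>j$, then $\bar x$ has a lift in $\varpi^jM$.
\end{lemma}

\begin{proof}
We may assume that $j=0$. By (F3), $\At(T)^H\to X$ is surjective; let $x_1$ be an invariant lift of $\bar x$. Suppose that $x_n$ is an invariant lift of the form $x_n=a+p^nb$, with $a\in W(\gm)(T)$ and $b\in\At(T)$. This holds for $n=1$. As $F^{\sep}$ is dense in $\Et$, we can change $a$ and $b$ so that $\bar b$ is fixed by an open normal subgroup $H'$ of $H$. For $g\in H$ we have $p^n(g-1)b=-(g-1)a$, so $v((g-1)\bar b)>0$.

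Choose $\lambda\in(F^{\sep})^{H'}$ with $\sum_{g\in H/H'}g(\lambda)=1$. Replacing $\lambda$ by a $p$-power root in $\Et$, we can make $v(\lambda)$ as close to $0$ as we wish. Then $\bar b'=\sum_{g\in H/H'}g(\lambda\bar b)$ lies in $X$, and
\[
\bar b'-\bar b=\sum_{g\in H/H'}g(\lambda)\,(g-1)\bar b
\]
has positive valuation. Let $b'$ be an invariant lift of $\bar b'$. Then $x_{n+1}=x_n-p^nb'$ lies in $W(\gm)(T)+p^{n+1}\At(T)$. The limit of the $x_n$ is a lift of $\bar x$ in $M$.
\end{proof}

\begin{prop}\label{prop x}
There is an integer $h\ge1$ with the following property. For every $\bar x\in X'$, there are $j\in\Z$ and elements $x_{n,i}\in\varpi^{\rho n-hi+j}M$ for $n,i\ge0$, such that the vectors $x_n=\sum_ip^ix_{n,i}$ satisfy
\[
\bar x_0=\bar x,\qquad x_{n+1}=(\gamma-z^n)x_n\quad\text{for }n\ge0.
\]
\end{prop}

\begin{proof}
For $j\in\Z$, let $\cM_j=\prod_{n\ge0}\varpi^{\rho n+j}M$. An element of $\cM_j$ whose reduction in $\prod_nX$ vanishes lies in $p\cM_j$. For a sequence $\mathbf x=(x_n)$, put $(\cL\mathbf x)_n=x_{n+1}-(\gamma-z^n)x_n$. The operator $\cL$ preserves each $\cM_j$. Fix an integer $h>\rho+2C$, with $C$ as in Lem.~\ref{lem gap}. We claim that
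\begin{equation}\label{eq onto}
\cM_j\subset\cL(\cM_{j-h})+p\cM_{j-h}\qquad\text{for all }j\in\Z.
\end{equation}

Let $(a_n)$ be the reduction of an element of $\cM_j$, so that $v(a_n)\ge\rho n+j$. Write $a_n=a_n'+a_n''$ as in Lem.~\ref{lem gap}. As usual for a hyperbolic recursion, we solve forwards on $X'$ and backwards on $X''$:
\[
t_n=\sum_{0\le i<n}(\gamma-1)^{n-1-i}a_i'-\sum_{i\ge n}(\gamma-1)^{n-1-i}a_i''.
\]
Each term of the first sum has valuation at least $\rho(n-1)+j-2C$. The $i$-th term of the second has valuation at least $\rho(n-1)+j-2C+(i+1-n)$. Thus $t_n$ is well defined and $v(t_n)>\rho n+j-h$. Moreover $t_{n+1}-(\gamma-1)t_n=a_n$. By Lem.~\ref{lem lift}, $(t_n)$ lifts to $\cM_{j-h}$. Since $z\equiv1\pmod p$, this proves \eqref{eq onto}.

Now let $\bar x\in X'$. By Lem.~\ref{lem gap}(2) and Lem.~\ref{lem lift}, the sequence $((\gamma-1)^n\bar x)_n$ has a lift $\mathbf x_0\in\cM_j$ for some $j$. Then $\cL\mathbf x_0\in p\cM_j$. Using \eqref{eq onto}, we choose successively $\mathbf x_i\in\cM_{j-hi}$ such that
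\[
\cL(\mathbf x_0+p\mathbf x_1+\dots+p^i\mathbf x_i)\in p^{i+1}\cM_{j-hi}.
\]
Take for $x_{n,i}$ the $n$-th term of $\mathbf x_i$.
\end{proof}

\section{Overconvergence of $(\varphi,\tau)$-modules}\label{sec oc}

In this section, we recall the precise meaning of Thm.~\ref{thm intro} and prove it.

\subsection{Overconvergent $(\varphi,\tau)$-modules}

The $(\varphi,\tau)$-module of a $\Qp$-representation $V$ of $G_K$ consists of the $\varphi$-module $D_{K_\infty}(V)=(\B\otimes_{\Qp}V)^{G_\infty}$ and the action of $\Gal(L/K)$ on $\widetilde D_L(V)=(\Bt\otimes_{\Qp}V)^{G_L}$. For $r>0$ in $\Z[1/p]$, let
\[
\Bt^{[r,+\infty]}=\At^+\{p/[\eps-1]^r\}[1/p]\subset\Bt,\qquad\B^{[r,+\infty]}=\B\cap\Bt^{[r,+\infty]},
\]
where the braces denote $p$-adic completion. On these rings, the subscripts $K_\infty$ and $L$ denote invariants under $G_\infty$ and $G_L$. Since $(p/[\bar\varpi]^h)^p=p^{p-1}\cdot p/[\eps-1]^h$, we have
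\begin{equation}\label{eq compare}
R_h[1/\varpi]=R_h[1/[\bar\varpi]]\subset\Bt^{[h,+\infty]}.
\end{equation}

\begin{defn}[{\cite[\S6.2]{GP21}}]\label{def oc}
The $(\varphi,\tau)$-module of $V$ is \emph{overconvergent} if, for some $r>0$:
\begin{enumerate}
\item $(\B^{[r,+\infty]}\otimes_{\Qp}V)^{G_\infty}$ is finite free over $\B^{[r,+\infty]}_{K_\infty}$, and its base change to $\B_{K_\infty}$ is $D_{K_\infty}(V)$;
\item $(\Bt^{[r,+\infty]}\otimes_{\Qp}V)^{G_L}$ is finite free over $\Bt^{[r,+\infty]}_L$, and its base change to $\Bt_L$ is $\widetilde D_L(V)$.
\end{enumerate}
\end{defn}

\subsection{Proof of the main theorem}

Every $V$ contains a $G_K$-stable lattice, so the following implies Thm.~\ref{thm intro}.

\begin{thm}\label{thm final}
The $\A$-module $\A(T)$ has a $G_\infty$-invariant basis whose matrix $U$ in a basis of $T$ lies in $\GL_d(\A\cap\At^\dagger)$. The $(\varphi,\tau)$-module of $V=T[1/p]$ is overconvergent.
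\end{thm}

\begin{proof}
Let $\Tr=\sum_{\sigma\in\Delta}\sigma$ and $Y=\Tr(X')$. This is a $\gamma$-stable subgroup of $X'$.

\smallskip
\textbf{Step 1:} \emph{invariant vectors.}
Let $\bar x\in Y$. Apply Prop.~\ref{prop x} to an element of $X'$ with trace $\bar x$, and apply $\Tr$ to the result. We obtain $x_{n,i}$ and $x_n$ as in that proposition for $\bar x$, all fixed by $\Delta$. By Prop.~\ref{prop b}, Lem.~\ref{lem S}(1) and the inequality $\rho>N$, we have
\[
b_nx_{n,i}\in\varpi^{n-hi+j}S_T.
\]
Therefore the series $f=\sum_nb_nx_n$ converges, and
\[
f=\varpi^j\sum_{i\ge0}(p/\varpi^h)^ia_i,\qquad\text{where }a_i=\varpi^{hi-j}\sum_{n\ge0}b_nx_{n,i}\in S_T.
\]
This expression shows that $f$ is analytic. By \eqref{eq Rh}, it also shows that $f\in\varpi^jR_h(T)\subset\At^\dagger(T)$. The vector $f$ is fixed by $G_L$ and $\Delta$. With $b_{-1}=0$, we have
\[
\gamma^{-1}(f)=\sum_{n\ge0}(z^nb_n+b_{n-1})\,\gamma^{-1}(x_n)=\sum_{n\ge0}b_n\,\gamma^{-1}(z^nx_n+x_{n+1})=\sum_{n\ge0}b_nx_n=f.
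\]
The rearrangement is allowed because $b_n\gamma^{-1}(x_n)$ and $b_{n-1}\gamma^{-1}(x_n)$ tend to $0$, by the same estimate. Hence $f$ is fixed by $G_\infty$. Its reduction is
\[
\Pi(\bar x)=\sum_{n\ge0}\bar b_n(\gamma-1)^n\bar x.
\]

\textbf{Step 2:} \emph{the vectors $\Pi(\bar x)$ span $\Et(T)$.}
Let $\ell$ be an $\Et$-linear form on $\Et(T)$ which vanishes on $\Pi(Y)$. Fix $\bar x\in Y$, and put $t_m=\bar\varpi^{-Nm}\ell((\gamma-1)^m\bar x)$ for $m\ge0$. By Lem.~\ref{lem gap}(2), $t_m\to0$. The vanishing of $\ell$ on $\Pi((\gamma-1)^m\bar x)$ reads
\[
t_m=-\sum_{n\ge1}(\bar\varpi^{Nn}\bar b_n)\,t_{m+n},\qquad\text{where }\bar\varpi^{Nn}\bar b_n\in\Et^+.
\]
If the $t_m$ were not all zero, this would fail for the largest $m$ at which $v(t_m)$ is minimal. So $t_0=0$, and $\ell$ vanishes on $Y$.

For $x\in X'$ and $\lambda\in F$, we deduce that $\sum_{\sigma\in\Delta}\sigma(\lambda)\ell(\sigma x)=0$. The group $\Delta$ acts faithfully on $F$, so $\ell(x)=0$ by linear independence of characters. As $X'$ spans $\Et(T)$, we get $\ell=0$.

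\smallskip
\textbf{Step 3:} \emph{conclusion.}
By Steps 1 and 2, there are $G_\infty$-invariant analytic vectors $f_1,\dots,f_d\in\At^\dagger(T)$ whose reductions form a basis of $\Et(T)$. They form a basis of $\At(T)$. Let $U$ be the matrix of $\varphi^s(f_1),\dots,\varphi^s(f_d)$ in a basis of $T$. Then $U\in\GL_d(\A)$ by Prop.~\ref{prop criterion}, and $U\in\GL_d(\At^\dagger)$ by Lem.~\ref{lem dagger}(1) applied to $\det U$. This is the first assertion.

By \eqref{eq compare}, $U\in\GL_d(\B^{[r,+\infty]})$ for some $r$. So the $\varphi^s(f_l)$ form a $G_\infty$-invariant basis of $R\otimes_{\Qp}V$ for each of the rings $R=\B^{[r,+\infty]}$, $\B$, $\Bt^{[r,+\infty]}$, $\Bt$. For $G=G_\infty$ or $G_L$, it follows that
\[
(R\otimes_{\Qp}V)^G=\bigoplus_{l=1}^dR^G\cdot\varphi^s(f_l).
\]
This gives both conditions of Def.~\ref{def oc}. By Lem.~\ref{lem dagger}(2), the matrix $U^{-1}\varphi(U)$ of Frobenius in this basis lies in $\GL_d(\B^\dagger_{K_\infty})$.
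\end{proof}

\begin{rem}\label{rem radius}
For fixed $K$ and $\upi$, the number $r$ can be chosen in terms of $T/pT$ alone. Indeed, $h$, the elements of $Y$ which give $\bar f_1,\dots,\bar f_d$, and the corresponding integers $j$ are all chosen modulo $p$. These data determine $\overline U$ and bound the Witt coordinates of the entries of $U$. By the proof of Lem.~\ref{lem dagger}(1), they also bound those of $U^{-1}$. For finite $k$, a uniform bound on the radius was obtained in \cite{GL20}.
\end{rem}

\begin{thebibliography}{CaCh97}

\bibitem[Ax70]{Ax70} J.~Ax, \emph{Zeros of polynomials over local fields---the Galois action}, J. Algebra \textbf{15} (1970), 417--428.

\bibitem[Ber16]{Ber16} L.~Berger, \emph{Multivariable $(\varphi,\Gamma)$-modules and locally analytic vectors}, Duke Math. J. \textbf{165} (2016), 3567--3595.

\bibitem[BR22]{BR22} L.~Berger and S.~Rozensztajn, \emph{Decompletion of cyclotomic perfectoid fields in positive characteristic}, Ann. H. Lebesgue \textbf{5} (2022), 1261--1276.

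\bibitem[CaCh97]{CaCh97} P.-J.~Cahen and J.-L.~Chabert, \emph{Integer-valued polynomials}, Math. Surveys Monogr. \textbf{48}, Amer. Math. Soc., 1997.

\bibitem[Car13]{Car13} X.~Caruso, \emph{Repr\'esentations galoisiennes $p$-adiques et $(\varphi,\tau)$-modules}, Duke Math. J. \textbf{162} (2013), 2525--2607.

\bibitem[CC98]{CC98} F.~Cherbonnier and P.~Colmez, \emph{Repr\'esentations $p$-adiques surconvergentes}, Invent. Math. \textbf{133} (1998), 581--611.

\bibitem[DL22]{DL22} H.~Du and T.~Liu, \emph{A new method for overconvergence of $(\varphi,\Gamma)$-modules}, arXiv:2211.14712.

\bibitem[Fon90]{Fon90} J.-M.~Fontaine, \emph{Repr\'esentations $p$-adiques des corps locaux. I}, The Grothendieck Festschrift, Vol.~II, Progr. Math. \textbf{87}, Birkh\"auser, 1990, 249--309.

\bibitem[Fon94]{Fon94} J.-M.~Fontaine, \emph{Le corps des p\'eriodes $p$-adiques}, Ast\'erisque \textbf{223} (1994), 59--111.

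\bibitem[GL20]{GL20} H.~Gao and T.~Liu, \emph{Loose crystalline lifts and overconvergence of \'etale $(\varphi,\tau)$-modules}, Amer. J. Math. \textbf{142} (2020), 1733--1770.

\bibitem[GP21]{GP21} H.~Gao and L.~Poyeton, \emph{Locally analytic vectors and overconvergent $(\varphi,\tau)$-modules}, J. Inst. Math. Jussieu \textbf{20} (2021), 137--185; arXiv:1804.08106.

\bibitem[Ked05]{Ked05} K.~S.~Kedlaya, \emph{Slope filtrations revisited}, Doc. Math. \textbf{10} (2005), 447--525.

\bibitem[Ked15]{Ked15} K.~S.~Kedlaya, \emph{New methods for $(\varphi,\Gamma)$-modules}, Res. Math. Sci. \textbf{2} (2015), Art.~20.

\bibitem[LB10]{LB10} J.~Le Borgne, \emph{Optimisation du th\'eor\`eme d'Ax--Sen--Tate et application \`a un calcul de cohomologie galoisienne $p$-adique}, Ann. Inst. Fourier \textbf{60} (2010), 1105--1123.

\bibitem[Liu08]{Liu08} T.~Liu, \emph{On lattices in semi-stable representations: a proof of a conjecture of Breuil}, Compos. Math. \textbf{144} (2008), 61--88.

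\bibitem[Liu10]{Liu10} T.~Liu, \emph{A note on lattices in semi-stable representations}, Math. Ann. \textbf{346} (2010), 117--138.

\bibitem[Por24]{Por24} G.~Porat, \emph{Locally analytic vectors and decompletion in mixed characteristic}, arXiv:2407.19791.

\bibitem[Tat67]{Tat67} J.~Tate, \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem[Win83]{Win83} J.-P.~Wintenberger, \emph{Le corps des normes de certaines extensions infinies de corps locaux; applications}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{16} (1983), 59--89.

\bibitem[Yua25]{Yua25} Y.~Yuan, \emph{Descent of $(\varphi,\tau)$-modules in characteristic $p$}, arXiv:2511.17029.

\end{thebibliography}

\end{document}
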